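# A short proof that Cayley graphs on groups with commutator subgroup of order $2p$ are hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group whose commutator subgroup has order $2p$ for an odd prime $p$. D. W. Morris proved that all connected Cayley graphs on $G$ are hamiltonian. We give a much shorter proof, which needs no separate treatment of nilpotent groups or of groups of small order.

## 1 Introduction

Connected Cayley graphs on finite abelian groups of order at least $3$ are hamiltonian, by an easy induction. The size of the commutator subgroup measures how far a group is from being abelian, and the smallest nontrivial case was settled in the 1980s.

**Theorem 1.1** (Marušič [9], Durnberger [3, 4]). *Every connected Cayley graph on a finite group with commutator subgroup of prime order is hamiltonian.*

Marušič asked whether the same holds when the order is a product of two distinct primes (see [11, Research Problem 1.2]). The answer is yes for nilpotent groups [5], for groups of odd order [10], and when one of the primes is $2$:

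**Theorem 1.2** (Morris [11]). *Let $p$ be an odd prime, and let $G$ be a finite group with $|[G,G]|=2p$. Then every connected Cayley graph on $G$ is hamiltonian.*

The proof in [11], which is the only one we know of, constructs cycles in several dozen cases and subcases. It also relies on the nilpotent case [5], on results for groups of order $kp$ with $k$ small (such as [2, 7]), and on details of the proofs in [3, 6].

We give a proof that needs none of these. Apart from elementary facts, it quotes only Theorem 1.1 and Bannai's theorem on generalized Petersen graphs, both of which are also used in [11].

Write $[G,G]=\mathbb Z_2\times\mathbb Z_p$, and call two generators a *full pair* if their commutator has order $2p$. The simplification comes from two observations.

- If there is no full pair, we work in $G/\mathbb Z_2$ and join copies of a cycle supplied by Theorem 1.1. The voltage of that cycle is irrelevant, because the number of copies is even.
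- If there are a full pair $\{a,b\}$ and a third generator, we work in $G/\mathbb Z_p$ and join cycles along $8$-cycles as well as $4$-cycles. This lets us place a junction at any edge. Moving it changes the voltage, unless $a$ and $b$ act as reflections of an affine line and all other generators fix the midpoint of their centers. That leaves only a generalized Petersen graph.

The tools have earlier sources. Comparing the voltages of two similar cycles is Marušič's method [9]. Connected sums along $4$-cycles appear in [5, §5] and [11, §3.2]. Switches along $8$-cycles are used for a different purpose in [8, §3]. Other borrowed arguments are credited, and proved, where they occur.

Sections 2 and 3 set up the tools. Sections 4 and 5 dispose of some special configurations of generators. Sections 6 and 7 finish the proof for two generators and for more than two, respectively.

## 2 Some standard results

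**Notation 2.1.** Let $G$ be a finite group with identity $e$, let $S\subseteq G$, and let $N\trianglelefteq G$.

- We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. (The commutator convention differs from that of [11].)
- We write $G'=[G,G]$ and $S^{\pm1}=S\cup S^{-1}$. A bar denotes the image in $\overline G=G/G'$.
- The *Cayley graph* $\operatorname{Cay}(G/N;S)$ has vertex set $G/N$. For each vertex $gN$ and each $s\in S^{\pm1}$, it has an *arc* $[g](s)$ from $gN$ to $gsN$, with *label* $s$ and reverse $[gs](s^{-1})$. Arcs with different labels are different, even if they have the same ends.
- The walk that starts at $gN$ and has labels $s_1,\dots,s_n$ is $[g](s_1,\dots,s_n)$. We omit $[g]$ if $g=e$. Positive exponents in this notation indicate repetition.
- For a walk $W$, its left translate by $h\in G$ is $hW$, and its reverse is $-W$.
- Cycles are oriented and have length at least $3$.

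**Definition 2.2.** If $N$ is abelian, the *voltage* of a closed walk $W=[g](s_1,\dots,s_n)$ in $\operatorname{Cay}(G/N;S)$ is $\Pi W={}^g(s_1\cdots s_n)\in N$.

Clearly $\Pi(hW)={}^h(\Pi W)$ and $\Pi(-W)=(\Pi W)^{-1}$. Voltages also behave well when walks are combined:

**Lemma 2.3.** *Suppose the arcs of a closed walk $W$ are obtained by pooling the arcs of closed walks $W_1,\dots,W_k$ and cancelling pairs of mutually reverse arcs. Then $\Pi W=\Pi W_1\cdots\Pi W_k$.*

**Proof.** Choose a representative $\widehat g$ of each coset $gN$, and give the arc $[g](s)$ the weight $\widehat g\,s\,(\widehat{gs})^{-1}\in N$. Reverse arcs have inverse weights, and the voltage of a closed walk is the product of its weights. ∎

**Lemma 2.4** (Factor Group Lemma [12, §2.2]). *Let $N$ be a cyclic normal subgroup of $G$. If $(s_1,\dots,s_n)$ is a hamiltonian cycle in $\operatorname{Cay}(G/N;S)$ whose voltage generates $N$, then $(s_1,\dots,s_n)^{|N|}$ is a hamiltonian cycle in $\operatorname{Cay}(G;S)$.*

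The *generalized Petersen graph* $GP(n,k)$ has vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+k}$, with subscripts read modulo $n$. We need the following special case of the main result of [1].

**Theorem 2.5** (Bannai [1]). *If $n\ge4$ is even and $\gcd(n,k)=1$, then $GP(n,k)$ is hamiltonian.*

## 3 Assumptions, group theory, grids, and connected sums

**Assumptions 3.1.** We prove Theorem 1.2 by induction on $|G|$. From now on, $|G'|=2p$ and $S$ generates $G$. Deleting generators only deletes edges, so we assume $S$ is *irredundant*: no proper subset of it generates $G$.

The commutator subgroup of any quotient of a subgroup of $G$ has order dividing $2p$. So if such a group is smaller than $G$, then it is covered by the abelian case, Theorem 1.1, or the induction hypothesis. Its connected Cayley graphs therefore have hamiltonian paths, and have hamiltonian cycles if its order is at least $3$. We use this freely.

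### 3.1 Elementary group theory

The subgroup $\mathbb Z_p$ of order $p$ in $G'$ is normal in $G$. Its automorphism group is abelian, so $G'$ centralizes it. Hence
$$G'=\mathbb Z_2\times\mathbb Z_p,\qquad \mathbb Z_2=\langle z\rangle .$$
All subgroups of $G'$ are normal in $G$. It follows that $z$ is central, and that $G'$ is generated by the commutators of elements of $S$. We have the identities
$$[gh,x]={}^g[h,x]\,[g,x]\qquad\text{and}\qquad {}^t[s,t^{-1}]=[t,s]=[s,t]^{-1}. \tag{1}$$
In particular, the order of $[s,t]$ is unchanged if $s$ and $t$ are interchanged or either is inverted.

**Definition 3.2.** A subset $\{a,b\}$ of $S$ is a *full pair* if $[a,b]$ generates $G'$.

**Lemma 3.3.** *Suppose $[a,b]\notin\mathbb Z_p$. Then $K_a=\{g\in G\mid [g,a]\in\mathbb Z_p\}$ is a subgroup of index $2$ that contains $\langle a\rangle G'$ but not $b$. Also, $|\overline a|$ and $|\langle\overline a,\overline b\rangle:\langle\overline a\rangle|$ are even. Consequently, $4$ divides $|\overline G|$.*

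**Proof.** By (1), the map $g\mapsto[g,a]\mathbb Z_p$ is a homomorphism onto $G'/\mathbb Z_p$, and its kernel is $K_a$. This gives the first assertion, which implies that $|\langle\overline a,\overline b\rangle:\langle\overline a\rangle|$ and $|\overline b|$ are even. By symmetry, so is $|\overline a|$. ∎

**Lemma 3.4.** *If $s\in T\subseteq S$ and $N\le\mathbb Z_2$, then every hamiltonian cycle in $\operatorname{Cay}(\langle T\rangle N/N;T)$ has at least two arcs labelled $s^{\pm1}$.*

**Proof.** Let $L=\langle S\setminus\{s\}\rangle$. If $s\in L\mathbb Z_2$, then $L\mathbb Z_2=G$. Since $z$ is central, this gives $L'=G'\ni z$, so $L=G$, contrary to irredundance. Hence $s\notin L\mathbb Z_2$. The cycle must therefore leave $L\mathbb Z_2/N$ and return to it, and both steps are labelled $s^{\pm1}$. ∎

### 3.2 Grids

**Lemma 3.5** (cf. [6, Case 6.1]). *Let $N\le G'$ and $m,n\ge2$, with $n$ even. Suppose $s_1,\dots,s_{m-1},t_1,\dots,t_{n-1}\in S^{\pm1}$ satisfy $[s_i,t_j]\in N$ for all $i,j$. Put $x_i=s_1\cdots s_i$ and $y_j=t_1\cdots t_j$, and assume the vertices $x_iy_jN$ $(0\le i<m,\ 0\le j<n)$ are distinct. Then they form the vertex set of a cycle*
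$$(s_1,\dots,s_{m-1},t_1,\ \dots,\ t_1^{-1})$$
*whose voltage is a product of $mn/2-1$ factors of the form ${}^{x_{i-1}y_{j-1}}[s_i,t_j]$.*

**Proof.** These vertices carry a rectangular grid. For $1\le i<m$ and $1\le j<n$, its cell $(i,j)$ has boundary $[x_{i-1}y_{j-1}](s_i,t_j,s_i^{-1},t_j^{-1})$. The cells with $j$ odd or $i=1$ form a comb, whose boundary is a cycle of the stated form through all of the vertices. The comb has $(m-1)\frac n2+(\frac n2-1)=\frac{mn}2-1$ cells. Apply Lemma 2.3. ∎

**Corollary 3.6.** *Let $\{a,b\}$ be a full pair, $H=\langle a,b\rangle$, and $m=|\overline a|$. Then $\operatorname{Cay}(\overline H;\{a,b\})$ has a hamiltonian cycle $B=(a^{m-1},b,\dots,b^{-1})$ whose voltage is a product of $|\overline H|/2-1$ factors ${}^{a^ib^j}[a,b]$ with $0\le i\le m-2$. In particular, $\Pi B\notin\mathbb Z_p$.*

**Proof.** Take $N=G'$, $s_i=a$, $t_j=b$, and $n=|\overline H|/m$. Both $m$ and $n$ are even by Lemma 3.3, so the number of factors is odd. ∎

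### 3.3 Connected sums

Alternative (a) of the next lemma is the usual connected sum of translates of a cycle. Alternative (b) allows junctions along $8$-cycles too.

**Lemma 3.7.** *Let $N\le G'$ and $T\subseteq S$. Suppose*

- *$H=\langle T\rangle N$ is a normal subgroup of $G$ of index $r\ge2$,*
- *$C$ is a hamiltonian cycle in $\operatorname{Cay}(H/N;T)$,*
- *$(s_1,\dots,s_{r-1})$ is a hamiltonian path in $\operatorname{Cay}(G/H;S\setminus T)$, and*
- *$\alpha_i=[g_i](t_i)$ is an arc of $C$, for $1\le i<r$.*

*Let $k_i$ be the order of $[s_i,t_i]$ modulo $N$, and put $\delta_i={}^{g_i}[s_i,t_i]^{k_i}$ and $\pi_i=s_1\cdots s_i$. Assume that either*

*(a) $k_i=1$ and $\alpha_{i+1}\ne\alpha_i$ for all $i$, or*

*(b) $N=\mathbb Z_p$, $zC=C$, and $\alpha_{i+1}\notin\{\alpha_i,z\alpha_i\}$ for all $i$.*

*Then $\operatorname{Cay}(G/N;S)$ has a hamiltonian cycle with voltage*
$$\prod_{i=0}^{r-1}{}^{\pi_i}(\Pi C)^{(-1)^i}\ \cdot\ \prod_{i=1}^{r-1}{}^{\pi_{i-1}}\delta_i^{(-1)^{i-1}}. \tag{2}$$

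**Proof.** Let $h_0=e$ and $h_i=h_{i-1}g_is_ig_i^{-1}$. Then $h_i\equiv\pi_i$, both modulo $H$ and modulo $G'$. So the cycles $C_i=(-1)^ih_iC$, for $0\le i<r$, partition the vertices of $\operatorname{Cay}(G/N;S)$, and their voltages make up the first product in (2).

We merge these cycles one at a time. Suppose $C_0,\dots,C_{i-1}$ have been merged into a cycle $D$. Write $g=h_{i-1}g_i$, $s=s_i$, and $t=t_i$, so that $h_{i-1}\alpha_i=[g](t)$ and $h_i\alpha_i=[gs](t)$. We describe the step for odd $i$. For even $i$, apply it to $-D$ and $-C_i$, and reverse the result.

The cycle $C_i$ contains $[gst](t^{-1})$. The cycle $D$ contains $[g](t)$, because the previous step, if any, removed from $C_{i-1}$ only $h_{i-1}\alpha_{i-1}$ and, under (b), perhaps its translate by $z$. Under (b), the cycles $C_i$ and $D$ likewise contain $[zgst](t^{-1})$ and $[zg](t)$, respectively.

Below, $\to$ is an arc labelled $s^{\pm1}$, and $\leadsto$ is a path that remains of $C_i$ or $D$. If $k_i=1$, remove $[g](t)$ and $[gst](t^{-1})$, and form the cycle
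$$g\to gs\leadsto gst\to gt\leadsto g .$$
Otherwise (b) holds, $k_i=2$, and $sts^{-1}\equiv zt \pmod N$. Remove these two arcs and their translates by $z$, and form the cycle
$$g\to gs\leadsto zgst\to gt\leadsto zg\to zgs\leadsto gst\to zgt\leadsto g .$$

In both cases, the new cycle passes through all vertices of $D$ and $C_i$. It is obtained from $D$, $C_i$, and the closed walk $[g](s,t,s^{-1},t^{-1})^{k_i}$ by cancelling reverse arcs. This closed walk has voltage ${}^{\pi_{i-1}}\delta_i$, so Lemma 2.3 gives (2). ∎

**Remark 3.8.** Only two features of (2) will be used.

1. The arc $\alpha_1$ enters only through the factor $\delta_1$.
2. If $r$ is even and no $\delta_i$ is in $\mathbb Z_p$, then the voltage is not in $\mathbb Z_p$. Indeed, modulo $\mathbb Z_p$ it is $(\Pi C)^rz^{r-1}\equiv z$ (cf. [11, §3.2]).

## 4 Cases with generators that commute modulo $\mathbb Z_2$

In each case of Sections 4–6, we show that the stated assumption makes $\operatorname{Cay}(G;S)$ hamiltonian.

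**Case 4.1** (cf. [3, Lem. 2.8]). *Assume that distinct elements $s,t$ of $S$ commute, and that $G'\subseteq\langle S\setminus\{s\}\rangle$.*

**Proof.** Let $T=S\setminus\{s\}$. Then $\langle T\rangle$ is a proper normal subgroup, and $\operatorname{Cay}(\langle T\rangle;T)$ has a hamiltonian cycle. This cycle has two arcs labelled $t^{\pm1}$, by Lemma 3.4. Apply Lemma 3.7(a) with $N=\{e\}$, letting the $\alpha_i$ alternate between these two arcs. ∎

**Case 4.2** (cf. the end of [11, §9]). *Assume $T$ is a proper subset of $S$, such that $G'\subseteq\langle T\rangle$, and $[s,t]\in\mathbb Z_2$ for all $s\in S\setminus T$ and $t\in T$.*

**Proof.** By Case 4.1, we may assume that all of these commutators equal $z$. Let $H=\langle T\rangle$, and choose hamiltonian paths in $\operatorname{Cay}(H/\mathbb Z_2;T)$ and $\operatorname{Cay}(G/H;S\setminus T)$. Each has at least two vertices, and the product of their numbers of vertices is $|G|/2=p|\overline G|$, a multiple of $4$.

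Apply Lemma 3.5 with $N=\mathbb Z_2$ to these two paths, ordered so that $n$ is even. We obtain a hamiltonian cycle in $\operatorname{Cay}(G/\mathbb Z_2;S)$ with voltage $z^{mn/2-1}=z$. Lemma 2.4 lifts it. ∎

**Case 4.3.** *Assume $c\in S$ belongs to no full pair, and that $T=\{t\in S\mid[t,c]\in\mathbb Z_p\}$ satisfies $T\ne S$ and $\mathbb Z_p\subseteq\langle T\rangle$.*

**Proof.** Since $c$ is in no full pair, $[s,c]=z$ for all $s\in S\setminus T$. The subgroup $H=\langle T\rangle\mathbb Z_2$ lies between $G'$ and $K_c$, so it is normal and has even index. Take any hamiltonian cycle in $\operatorname{Cay}(H/\mathbb Z_2;T)$. Since $c\in T$, it has two arcs labelled $c^{\pm1}$, by Lemma 3.4.

Apply Lemma 3.7(a) with $N=\mathbb Z_2$, letting the $\alpha_i$ alternate between these arcs. Every $\delta_i$ equals $z$, so the resulting voltage is $z$ by Remark 3.8(2). Now use Lemma 2.4. ∎

**Case 4.4.** *Assume there is no full pair.*

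**Proof.** There are $a,b\in S$ such that $[a,b]$ has order $p$. Choose $c\in S$ that is not central modulo $\mathbb Z_p$, taking $c\in\{a,b\}$ if possible. Whether or not this is possible, $[a,c]$ and $[b,c]$ lie in $\mathbb Z_p$. So the set $T$ of Case 4.3 is proper and contains $a$ and $b$, and that case applies. ∎

## 5 Cases with a generator that does not centralize $\mathbb Z_p$

In this section, $a$ is an element of $S$ that does not centralize $\mathbb Z_p$, and $a^2\ne e$.

**Case 5.1** (cf. [7, Cor. 2.11]). *Assume $a^2\in G'$.*

**Proof.** The only elements of $G'$ that commute with $a$ are $e$ and $z$, so $a^2=z$. A hamiltonian cycle in $\operatorname{Cay}(G/\mathbb Z_2;S)$ has an arc labelled $a^{\pm1}$, by Lemma 3.4. Inverting this label gives another hamiltonian cycle and multiplies the voltage by $z$. Lemma 2.4 lifts one of the two cycles. ∎

**Case 5.2.** *Assume the commutators $[s,a]$, for $s\in S\setminus\{a\}$, all have order $p$ or all have order $2p$.*

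**Proof.** Let $N$ be the subgroup that each of them generates. Then $a$ is central modulo $N$, so $H=\langle a\rangle N$ is normal. It is proper: if $N=\mathbb Z_p$, then $G/N$ is nonabelian, and if $N=G'$, then $H\subseteq K_a$ has even index. By Case 5.1, we may assume that the order $m$ of $a$ modulo $N$ is at least $3$.

Apply Lemma 3.7(a) with $T=\{a\}$, $C=(a^m)$, and $\alpha_i=[a^i](a)$. Then apply it again with $\alpha_1$ changed to $[e](a)$. By Remark 3.8(1), the ratio of the two voltages is ${}^a[s_1,a]\,[s_1,a]^{-1}\notin\mathbb Z_2$. So one of the voltages is outside $\mathbb Z_2$. If $N=G'$, it is also outside $\mathbb Z_p$, by Remark 3.8(2). Thus it generates $N$, and Lemma 2.4 applies. ∎

## 6 Cases with $\#S=2$

Let $S=\{a,b\}$, so $\{a,b\}$ is a full pair. By Case 5.2, we may assume that each of $a$ and $b$ either centralizes $G'$ or is an involution. If both are involutions, then $\operatorname{Cay}(G;S)$ is itself a cycle. So we assume that $b$ centralizes $G'$. The two cases below adapt [11, §7].

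**Case 6.1.** *Assume $p$ divides $|\overline G|$.*

**Proof.** Either $a$ centralizes $G'$ or $|\overline a|=2$, so every factor in Corollary 3.6 equals $[a,b]$. Since $4p$ divides $|\overline G|$, we get $\Pi B=[a,b]^{|\overline G|/2-1}=[a,b]^{-1}$. Lemma 2.4 lifts $B$. ∎

**Case 6.2.** *Assume $p$ does not divide $|\overline G|$.*

**Proof.** Let $x=b^{|\overline G|}\in G'$. By (1), we have $[x,a]=[b,a]^{|\overline G|}\ne e$. Thus $a$ does not centralize $G'$, so $a^2=e$. Also $x\notin\mathbb Z_2$, so $\mathbb Z_p\subseteq\langle x\rangle\subseteq\langle b^2\rangle$. Since $[b^2,a]=[b,a]^2\in\mathbb Z_p$, the subgroup $N=\langle b^2\rangle$ is normal.

Suppose $z\in N$. Then $\langle b\rangle$ contains $G'$, so it is normal, of index $2$ and of even order. Write ${}^ab=b^k$, where $\gcd(k,|b|)=1$. The labelling $u_i=b^i$, $v_i=b^ia$ identifies $\operatorname{Cay}(G;S)$ with $GP(|b|,k)$, and Theorem 2.5 applies.

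Suppose $z\notin N$. Modulo $N$, we have $a^2\equiv b^2\equiv e$ and $(ab)^2\equiv z$, so $G/N$ is dihedral of order $8$. Therefore $(a,b,a,b,a,b,a,b^{-1})$ is a hamiltonian cycle in $\operatorname{Cay}(G/N;S)$. (This cycle goes back to [2].) The element ${}^ab\in G'b$ commutes with $b$, so the voltage is
$${}^ab\cdot b\cdot{}^ab\cdot b^{-1}={}^a(b^2).$$
This generates $N$, so Lemma 2.4 applies. ∎

## 7 Cases with $\#S\ge3$

**Assumption 7.1.** Let $\#S\ge3$, and suppose for a contradiction that $\operatorname{Cay}(G;S)$ is not hamiltonian. Then none of the cases of Sections 4 and 5 occurs. In particular, there is a full pair.

Let $\kappa(s,t)\in\{1,2\}$ be the order of $[s,t]$ modulo $\mathbb Z_p$, and put
$$\mu(s,t)=[s,t]^{\kappa(s,t)}\in\mathbb Z_p .$$
Note that $\mu(s,t)=e$ if and only if $[s,t]\in\mathbb Z_2$.

**Lemma 7.2.** *If $\{a,b\}$ is any full pair, then $a$ and $b$ are involutions that invert $\mathbb Z_p$, and $\mu(s,a)\,\mu(s,b)=e$ for all $s\in S\setminus\{a,b\}$.*

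**Proof.** Take $H$, $m$, and $B$ from Corollary 3.6. Since $\Pi B\equiv z\pmod{\mathbb Z_p}$, the walk $C=B^2$ is a hamiltonian cycle in $\operatorname{Cay}(H/\mathbb Z_p;\{a,b\})$. Translation by $z$ interchanges its two halves, so $zC=C$. Its length is $2|\overline H|\ge8$.

Let $s\in S\setminus\{a,b\}$. By irredundance, $s$ has order $\ell\ge2$ in the abelian group $G/H$. So $\operatorname{Cay}(G/H;S\setminus\{a,b\})$ has a hamiltonian path whose first label is $s$, namely $(s^{\ell-1},w_1,s^{\ell-1},\dots,w_q,s^{\ell-1})$, where $(w_1,\dots,w_q)$ is a hamiltonian path modulo $\langle s\rangle H$.

Given any two arcs $\alpha,\alpha'$ of $C$, choose an arc $\alpha_2$ of $C$ outside $\{\alpha,z\alpha,\alpha',z\alpha'\}$, and then choose $\alpha_3,\alpha_4,\dots$ as in Lemma 3.7(b). That lemma applies both with $\alpha_1=\alpha$ and with $\alpha_1=\alpha'$. Both resulting voltages must be trivial, by Lemma 2.4. So Remark 3.8(1) shows that ${}^g\mu(s,t)$ has the same value for all arcs $[g](t)$ of $C$. Reading this along the subpath $[b](b^{-1},a^{m-1},b)$, and using (1), we obtain
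$$\mu(s,b)^{-1}={}^{a^i}\mu(s,a)={}^{a^{m-1}}\mu(s,b)\qquad(0\le i\le m-2). \tag{3}$$
Taking $i=0$ gives $\mu(s,a)\,\mu(s,b)=e$.

Since Case 4.2 does not occur with $T=\{a,b\}$, the common value in (3) is nontrivial for some $s$. Then $a^{m-1}$ inverts $\mathbb Z_p$, so $a$ does not centralize $\mathbb Z_p$. If $m>2$, this contradicts the equality ${}^a\mu(s,a)=\mu(s,a)$ in (3). Hence $m=2$, so $a$ inverts $\mathbb Z_p$, and $a^2=e$ by Case 5.1. The same holds for $b$, by symmetry. ∎

To interpret Lemma 7.2, we let $G$ act on the affine line $\mathbb F_p$. Fix a surjective homomorphism $\lambda\colon G'\to(\mathbb F_p,+)$ and an element $w\in G$ that inverts $\mathbb Z_p$. Define $\chi\colon G\to\mathbb F_p^\times$ by $\lambda({}^g\gamma)=\chi(g)\lambda(\gamma)$. By (1), the formula
$$g\cdot x=\chi(g)\,x+\tfrac12\lambda([g,w])$$
defines an action. It has the following properties.

- Each $\gamma\in G'$ acts as translation by $\lambda(\gamma)$. So $\mathbb Z_p$ acts faithfully, and $[g,h]\in\mathbb Z_2$ if and only if the actions of $g$ and $h$ commute.
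- An element $t$ that inverts $\mathbb Z_p$ acts as a reflection $x\mapsto2x_t-x$, with center $x_t$. Then ${}^st$ is the reflection with center $s\cdot x_t$, so $\lambda([s,t])=2(s\cdot x_t-x_t)$.

For a full pair $\{a,b\}$ we therefore have $x_a\ne x_b$, and the relation in Lemma 7.2 becomes
$$\kappa(s,a)\,(s\cdot x_a-x_a)+\kappa(s,b)\,(s\cdot x_b-x_b)=0. \tag{4}$$

**Lemma 7.3.** *If $\{a,b\}$ is any full pair and $s\in S\setminus\{a,b\}$, then:*

1. *$\kappa(s,a)=\kappa(s,b)$;*
2. *$s$ fixes the midpoint $\frac12(x_a+x_b)$;*
3. *$s$ does not centralize $\mathbb Z_p$, and neither $[s,a]$ nor $[s,b]$ is in $\mathbb Z_2$.*

**Proof.** (1) Suppose, say, that $\kappa(s,a)=2$ and $\kappa(s,b)=1$. Then $\mu(s,b)=[s,b]$, which is nontrivial by Case 4.1. So $\mu(s,a)\ne e$, and $\{a,s\}$ is a full pair. By Lemma 7.2, $s$ acts as a reflection. Applying (4) to the full pairs $\{a,b\}$ and $\{a,s\}$ gives
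$$2(x_s-x_a)+(x_s-x_b)=0\qquad\text{and}\qquad 2(x_b-x_a)+(x_b-x_s)=0 .$$
Subtracting yields $4(x_s-x_b)=0$. Thus $s$ and $b$ act in the same way, which contradicts $\mu(s,b)\ne e$.

(2) By part (1) and equation (4), $s\cdot x_a+s\cdot x_b=x_a+x_b$. Affine maps preserve midpoints.

(3) If $\chi(s)=1$, then $s$ acts trivially by part (2), so Case 4.2 occurs with $T=S\setminus\{s\}$. Hence $\chi(s)\ne1$, and the midpoint is the only fixed point of $s$. So $s$ moves both $x_a$ and $x_b$. ∎

We now fix a full pair $\{a,b\}$ and obtain a contradiction in each of the two remaining cases.

**Case 7.4.** *Assume $\#S\ge4$.*

**Proof.** Take distinct $s,t\in S\setminus\{a,b\}$. They have a common fixed point, so their actions commute. Thus $[s,t]\in\mathbb Z_2$, and $[s,t]=z$ by Case 4.1.

If $s$ belonged to a full pair, then $t$ would lie outside that pair, and Lemma 7.3(3) would give $[t,s]\notin\mathbb Z_2$. So $s$ belongs to no full pair. Since $[a,s]\notin\mathbb Z_2$, it follows that $[a,s]$ has order $p$. Therefore Case 4.3 occurs with $c=s$, because its set $T$ contains $a$ and $s$ but not $t$. ∎

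**Case 7.5.** *Assume $S=\{a,b,s\}$.*

**Proof.** By Lemma 7.3, $s$ does not centralize $\mathbb Z_p$, and $[a,s]$ and $[b,s]$ both have order $p$ or both have order $2p$. Case 5.2 forces $s^2=e$. Hence $s$ acts as the reflection that interchanges $x_a$ and $x_b$. We show that $\operatorname{Cay}(G;S)$ is a generalized Petersen graph.

Since $(ab)^2=[a,b]$ has order $2p$, the subgroup $H=\langle a,b\rangle$ is dihedral of order $8p$. It is normal, and has index $2$. For $i\in\mathbb Z$, let $u_i$ be the alternating product of $|i|$ factors, taken as $aba\cdots$ if $i\ge0$ and as $bab\cdots$ if $i<0$. Then $u_{i+2}=ab\,u_i$, and the $u_i$, with $i$ read modulo $8p$, are the consecutive vertices of the cycle $\operatorname{Cay}(H;\{a,b\})$.

We determine ${}^su_i$ from its action on $\mathbb F_p$ and its image modulo $\mathbb Z_p$.

- The elements ${}^sa$ and ${}^sb$ act as $b$ and $a$, so ${}^su_i$ acts as $u_{-i}$. Since $ab$ acts as a translation, the action of $u_i$ depends only on $i$ modulo $2p$.
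- Modulo $\mathbb Z_p$, we have $u_{i+4}\equiv zu_i$, so the image of $u_i$ depends only on $i$ modulo $8$. Put $\epsilon=\kappa(s,a)-1=\kappa(s,b)-1$. Then ${}^su_i\equiv z^{\epsilon i}u_i\equiv u_{(1+4\epsilon)i}$.

Choose $k$ with $k\equiv-1\pmod p$ and $k\equiv1+4\epsilon\pmod8$. Then $k\equiv-1\pmod{2p}$ and $k^2\equiv1\pmod{8p}$. The elements ${}^su_i$ and $u_{ki}$ are congruent modulo $\mathbb Z_p$ and have the same action. Since $\mathbb Z_p$ acts faithfully, they are equal.

Let $v_i=u_is=su_{ki}$. Then $v_i$ is adjacent to $u_i$ and to $su_{ki+1}=v_{i+k}$. Thus $\operatorname{Cay}(G;S)\cong GP(8p,k)$, which is hamiltonian by Theorem 2.5. This contradicts Assumption 7.1. ∎

The proof of Theorem 1.2 is complete.
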